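\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\RCD}{\operatorname{RCD}}

\begin{document}

\title{Nonnegatively curved spaces with polyhedral souls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Perelman's submetry and soul conjectures for every open Alexandrov
space of nonnegative curvature whose soul is polyhedral, or is a typical
convex hypersurface.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The Soul Theorem of Cheeger and Gromoll~\cite{CG} was extended to singular
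spaces by Perelman~\cite{P1}: an open finite-dimensional Alexandrov space $X$
of nonnegative curvature contains a compact convex subset $S$ without boundary,
called a soul, and there is a short (that is, $1$-Lipschitz) retraction
$P:X\to S$, called the Sharafutdinov retraction. For Riemannian manifolds,
Perelman showed in~\cite{P2} that $P$ is a submetry, meaning that it maps each
ball onto a ball of the same radius, and he deduced the Soul Conjecture. Both
statements are expected to hold in general; see~\cite[Conjectures 0.5 and 0.6]{LR}.

\begin{conjecture}[Perelman]\label{conj}
(a) The retraction $P$ is a submetry. (b) If $X$ has curvature $\geq\kappa>0$
on some open set, then $S$ is a point.
\end{conjecture}

The Riemannian proof uses Berger's comparison theorem for parallel curves. This
requires a lower bound on focal distances, which Alexandrov spaces lack. The
conjecture is known when $S$ has codimension one~\cite{SY}, when $S$ has
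codimension two and $X$ is topologically nice~\cite{Li}, and when all normal
directions at a regular point of $S$ are tangent to rays~\cite{LR}. Part (b) is
also known in dimension four~\cite{RW}. Each of these results restricts the
directions normal to the soul. Our main theorem places no condition on them,
nor on the dimension or the singularities of $X$.

\begin{theorem}\label{main}
Conjecture~\ref{conj} holds whenever the soul is a polyhedral space, that is,
whenever it has a finite triangulation by Euclidean simplices.
\end{theorem}

The proof needs only a Ricci curvature bound. Call a compact length space $S$
\emph{essentially flat} if it has a closed subset $\Sigma$ whose complement
$\Omega$ is dense, is locally isometric to $\R^k$ for some $k\geq1$, and
satisfies:
\begin{enumerate}
\item[(F1)] any two points of $\Omega$ are joined by paths in $\Omega$ whose
lengths are arbitrarily close to their distance;
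\item[(F2)] $\vol\{x\in\Omega\mid d(x,\Sigma)<r\}\leq Cr^2$ for all $r>0$.
\end{enumerate}
All $\RCD(0,N)$ spaces below have $N<\infty$ and a measure of full support.

\begin{theorem}\label{ricci}
Let $(X,d,m)$ be an $\RCD(0,N)$ space, and let $P:X\to S$ be a short retraction
onto a subset which is essentially flat in the restricted metric. Then $P$ is a
submetry, and
\begin{equation}\label{pyth}
d(z,x)^2=d(Pz,x)^2+d(z,S)^2\qquad\text{for all } z\in X,\ x\in S.
\end{equation}
On an open set of full measure, $P$ is locally the projection of a product of
metric measure spaces onto a Euclidean factor.
\end{theorem}

Like Perelman, we work outward from the soul in steps of fixed size, but the
heat flow takes the place of Berger's theorem. We place a stationary geodesic
net in $\Omega$. Along it, the Bakry--\'Emery inequality is an equality up to an
error which is exponentially smaller than the heat kernel nearby, and this
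forces $X$ to split near the net. Splitting theorems based on exact equality in
heat flow estimates appear in~\cite{ABS} and~\cite{ZL}.

In Section~\ref{typical} we show that a typical convex hypersurface, in the
sense of Baire category, is the soul only of metric products. This gives the
conjecture for those souls too. We do not prove Conjecture~\ref{conj} for an
arbitrary soul, and we explain at the end why a Ricci bound cannot do so.

\section{Stationary nets and the heat flow}

Throughout this section and the next, $X$, $S$ and $P$ are as in
Theorem~\ref{ricci} unless stated otherwise. The flat manifold $\Omega$ is
connected by (F1) and has finite volume by (F2). Almost all of its geodesics are
complete. Indeed, a geodesic which ceases to exist at a time in $[r,T]$ spends
time $r$ within distance $r$ of $\Sigma$. The geodesic flow preserves the
Liouville measure where it is defined, so by (F2) and Fubini's theorem the
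initial vectors of such geodesics have measure $O(Tr)$. Now let $r\to0$.

A \emph{segment} is a unit speed geodesic $e:[0,\ell_e]\to\Omega$, not
necessarily minimal. Write $e^-=e(0)$ and $e^+=e(\ell_e)$. For a vector field $Q$
on $\Omega$, with no regularity assumed, put
$$\delta_eQ=\lb Q(e^+),e'(\ell_e)\rb-\lb Q(e^-),e'(0)\rb.$$
A \emph{net} is a finite set of segments, its edges, with weights $w_e>0$ such
that $\sum w_e\delta_e=0$. Equivalently, at each vertex $v$,
\begin{equation}\label{balance}
\sum_{e^+=v}w_e\,e'(\ell_e)=\sum_{e^-=v}w_e\,e'(0).
\end{equation}
We construct nets through the duality between stresses and infinitesimal
motions which is familiar from tensegrity frameworks~\cite{RoW}.

\begin{lem}\label{net}
Every segment is an edge of some net.
\end{lem}

Say that $Q$ \emph{contracts} a set $E$ of segments if $\delta_eQ\leq0$ for all
$e\in E$. Fix the vertex set $V$ of a small $k$-simplex in $\Omega$. Call
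$y\in\Omega$ \emph{controlled} if there are a finite set $E_y$ and a constant
$C_y$ such that $|Q(y)|\leq C_y\max_V|Q|$ whenever $Q$ contracts $E_y$.

\begin{claim}\label{control}
Every point of $\Omega$ is controlled.
\end{claim}

\begin{proof}[Proof of Claim~\ref{control}]
If $e^-=y$ and $\delta_eQ\leq0$, then $\lb Q(y),e'(0)\rb\geq-|Q(e^+)|$. So $y$ is
controlled if it is joined to controlled points by finitely many segments whose
initial directions positively span $T_y\Omega$. Let $U$ be the interior of the
set of controlled points. It contains the interior of the simplex. It also
contains every segment whose endpoints lie in $U$. For if $y$ is near an interior
point of such a segment, then all directions at $y$ close to either of two
opposite directions lead to $U$, and these directions positively span.

Let $B\subset\Omega$ be a Euclidean ball which meets $U$. By Poincar\'e
recurrence, almost every geodesic starting in $U$ returns to $U$ at arbitrarily
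large times, and so lies in $U$. Hence $U\cap B$ is open and dense in $B$. Each
point of $B$ is then the midpoint of a short segment with both ends in $U$, so
$B\subset U$. Since $\Omega$ is connected, $U=\Omega$.
\end{proof}

\begin{claim}\label{killing}
A vector field which contracts all segments is a Killing field.
\end{claim}

\begin{proof}[Proof of Claim~\ref{killing}]
In a Euclidean ball, $\lb Q(x)-Q(y),x-y\rb\leq0$. Thus $-Q$ is monotone, and
therefore continuous almost everywhere~\cite{AA}. The bounded measurable function
$\xi\mapsto\arctan\lb Q,\xi\rb$ on the unit tangent bundle does not increase
under the geodesic flow. The flow preserves a finite measure, so this function
is almost everywhere invariant. Consequently $\lb Q(x)-Q(y),x-y\rb=0$ for almost
all pairs $x,y$ in the ball.

Choose affinely independent points $y_0,\dots,y_k$ so that this relation holds
among them, and between each of them and almost every $x$. There is a Euclidean
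Killing field $Q_0$ which agrees with $Q$ at the $y_i$. For almost every $x$, the
vector $(Q-Q_0)(x)$ is orthogonal to all $x-y_i$, and so vanishes. For an
arbitrary $x$ we then have $\lb(Q-Q_0)(x),x-y\rb\leq0$ for almost every $y$,
which gives $Q(x)=Q_0(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{net}]
Suppose $e_0$ belongs to no net. By Farkas' lemma, for each finite set $E$ of
segments there is a field $Q_E$ which contracts $E$ and has
$\delta_{e_0}Q_E<0$. Killing fields are annihilated by every $\delta_e$. After
subtracting one, we may assume that $Q_E|_V$ is orthogonal to the restrictions
to $V$ of all Killing fields of $\Omega$. If $E\supset E_{e_0^-}\cup E_{e_0^+}$,
then $Q_E|_V\neq0$, since otherwise $Q_E$ would vanish at both ends of $e_0$.
Normalize so that $\max_V|Q_E|=1$.

Direct the sets $E$ by inclusion. By Claim~\ref{control}, $Q_E$ is eventually
bounded at each point, so it converges pointwise along an ultrafilter refining
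the order filter. The limit contracts all segments, and is a Killing field by
Claim~\ref{killing}. Its restriction to $V$ is nonzero and orthogonal to itself,
which is absurd.
\end{proof}

We next recall what we need about $X$, which is a proper geodesic space. Let
$H_t$ be the heat flow and $p_t$ its kernel, so that $H_t1=1$. Let $\lip f$
denote the local slope of $f$.

\begin{enumerate}
\item[(R1)] There is a constant $C=C(N)$ such that~\cite{JLZ}
$$C^{-1}e^{-d(x,y)^2/3t}\leq m(B(x,\sqrt t))\,p_t(x,y)\leq Ce^{-d(x,y)^2/5t}.$$
By the Bishop--Gromov inequality, it follows that
$\int_{X\setminus B(x,a)}p_t(x,\cdot)\,dm\leq C'e^{-a^2/6t}$.
\item[(R2)] If $f\in W^{1,2}(X)$ is Lipschitz, then so is $H_tf$, and
$(\lip H_tf)^2\leq H_t|\nabla f|^2$ at every point~\cite[Section 6]{AGS},
\cite{AGMR}. Moreover, almost everywhere~\cite{EKS},
$$|\nabla H_tf|^2+\tfrac{2t}{N}(\Delta H_tf)^2\leq H_t|\nabla f|^2.$$
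\item[(R3)] A function $f\in W^{1,2}(X)$ with $|\nabla f|\leq1$ almost everywhere
has a short representative~\cite[Section 6]{AGS}, \cite{AGMR}.
\item[(R4)] Suppose $u_1,\dots,u_j$ are harmonic on an open set, with orthonormal
gradients almost everywhere. Then each point of the set has a neighborhood
isomorphic to a product $B\times Z$ of metric measure spaces, where
$B\subset\R^j$ is a ball and $(u_1,\dots,u_j)$ is the projection to
$B$~\cite[Theorem 3.4]{BNS}. (The result is stated there as an isomorphism of a
ball with its image in $\R^j\times Z$. The image contains such a product because
the gradient flows in the proof exist for times of both signs.)
\end{enumerate}

Call $u$ a \emph{splitting function} on an open set if it is harmonic there and
$|\nabla u|=1$ almost everywhere. By (R4), through each point of the set passes a
unique maximal unit speed curve along which $u$ grows at unit rate. These curves
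form a local flow by measure preserving local isometries.

Now fix a net. Choose $\rho>0$ so that $B(x,20\rho)\subset S$ is isometric to a
Euclidean ball for each point $x$ of the net. Subdivide the edges so that
$\ell_e\leq\rho$; this preserves~\eqref{balance}. Let $\lambda_e$ be an affine
function on $B(e^-,20\rho)$ with gradient $e'$, and put $u_e=\lambda_e\circ P$.
An \emph{$e$-curve} is a unit speed curve $c:[0,\ell_e]\to X$ with
$Pc(0)\in B(e^-,\rho)$, along which $u_e$ grows at unit rate. Since $P$ is short,
$P\circ c$ is then a parallel translate of $e$.

A \emph{thickening} of the net consists of the following data.
\begin{itemize}
\item For each vertex $v$, a nonempty bounded Borel set
$A_v\subset P^{-1}(B(v,\rho))$, and a finite measure $\mu_v$ concentrated on
$A_v$ whose support contains $A_v$.
\item For each edge $e$, a continuous family of $e$-curves $c_z$ with $c_z(0)=z$,
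where $z\in A_{e^-}$, such that $z\mapsto c_z(\ell_e)$ maps $A_{e^-}$ onto
$A_{e^+}$ and pushes $\mu_{e^-}$ forward to $\mu_{e^+}$.
\end{itemize}
The net itself, with $A_v=\{v\}$ and unit point masses, is a thickening.

\begin{lem}\label{heat}
Given a thickening, each $u_e$ is a splitting function on the
$3\rho$-neighborhood of $A_{e^-}\cup A_{e^+}$.
\end{lem}

\begin{proof}
Let $f_e$ be a compactly supported short function on $X$ which equals $u_e$ on the
$10\rho$-neighborhood of the union of the curves $c_z$. For each vertex put
$$\psi_v=\sum_{e^+=v}w_ef_e-\sum_{e^-=v}w_ef_e.$$
Since the curves carry $\mu_{e^-}$ to $\mu_{e^+}$, for all $t\geq0$ we have
\begin{equation}\label{sum}
\sum_ew_e\int\bigl(H_{2t}f_e(c_z(\ell_e))-H_{2t}f_e(z)\bigr)\,d\mu_{e^-}(z)
=\sum_v\int H_{2t}\psi_v\,d\mu_v .
\end{equation}
At $t=0$ the integrand on the left equals $\ell_e$. By~\eqref{balance}, the bounded
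function $\psi_v$ is constant on $B(z,10\rho)$ for each $z\in A_v$. So (R1) gives
$|H_{2t}\psi_v-\psi_v|\leq Ce^{-8\rho^2/t}$ on $A_v$. Here and below, $0<t\leq1$
and the constants do not depend on $t$. Subtracting~\eqref{sum} from its value at
$t=0$, we obtain
\begin{equation}\label{small}
\sum_ew_e\int\!\!\int_0^{\ell_e}\bigl(1-\lip H_{2t}f_e\bigr)(c_z(s))\,ds\,
d\mu_{e^-}(z)\leq Ce^{-8\rho^2/t}.
\end{equation}
By (R2), all the integrands here are nonnegative.

Fix $e$, and write $f=f_e$ and $q_t=1-|\nabla H_tf|^2$. Applying the first part
of (R2) to $H_tf$ and the second part to $f$ gives
$$1-\lip H_{2t}f\geq\tfrac12H_tq_t,\qquad q_t\geq\tfrac{2t}{N}(\Delta H_tf)^2.$$
Let $y\in A_{e^-}\cup A_{e^+}$. The pairs $(z,s)$ with $c_z(s)\in B(y,\rho)$ form a
nonempty relatively open set, which therefore has positive measure. For
$x\in B(y,\rho)$ and $x'\in B(y,3\rho)$, (R1) gives
$p_t(x,x')\geq C^{-1}e^{-6\rho^2/t}$. Hence~\eqref{small} implies
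$$\int_{B(y,3\rho)}q_t\,dm\leq Ce^{-2\rho^2/t}.$$
So on $B(y,3\rho)$ we have $|\nabla H_tf|^2\to1$ in $L^1$ and $\Delta H_tf\to0$ in
$L^2$ as $t\to0$. Since $H_tf\to f$ in $W^{1,2}(X)$, the lemma follows.
\end{proof}

\begin{lem}\label{grow}
Given a thickening, the open sets
$$A_v'=\{z\in X\mid d(z,A_v)<\rho,\ Pz\in B(v,\rho)\},$$
with the restrictions of $m$ and the flow lines of the $u_e$, form another
thickening.
\end{lem}

\begin{proof}
Let $\phi_s$ be the local flow of $u_e$ provided by Lemma~\ref{heat}. A flow line
of length $\ell_e\leq\rho$ which starts within $\rho$ of $A_{e^-}$ stays in the
closed $2\rho$-neighborhood of $A_{e^-}$, which is compact. So
$\phi=\phi_{\ell_e}$ is defined on the whole $\rho$-neighborhood of $A_{e^-}$. It
is injective, measure preserving and locally isometric. By uniqueness of flow
lines, $\phi(a)=c_a(\ell_e)\in A_{e^+}$ for $a\in A_{e^-}$.

If $z\in A'_{e^-}$, choose $a\in A_{e^-}$ with $d(a,z)<\rho$. A shortest path from
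$a$ to $z$ lies in the domain of $\phi$, so $d(\phi a,\phi z)<\rho$. The flow line
from $z$ is an $e$-curve, so $P\phi z\in B(e^+,\rho)$. Thus
$\phi(A'_{e^-})\subset A'_{e^+}$. In the same way, $\phi_{-\ell_e}$ maps $A'_{e^+}$
into $A'_{e^-}$.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{ricci}]
For $x\in\Omega$, let $F_x$ be the set of points $z$ which can be joined to $x$ by
a rectifiable path in $P^{-1}(x)$. Let $\tau(z)$ be the infimum of the lengths of
such paths, and put $Y=\bigcup_{x\in\Omega}F_x$.

\begin{claim}\label{product}
Each point of $F_x$ has a neighborhood isomorphic to a product $B\times Z$, where
$B\subset\Omega$ is a ball about $x$ and $P$ is the projection. Each segment $e$
has a unique unit speed lift from each point of $F_{e^-}$, and this lift lies in
$Y$. The endpoints of the lifts define a bijection $h_e:F_{e^-}\to F_{e^+}$ which
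preserves lengths of paths and takes $e^-$ to $e^+$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{product}]
Take any net, subdivided as above, and apply Lemma~\ref{grow} repeatedly, starting
from the net itself. The number $\rho$ is the same at every step. So every path in
$P^{-1}(v)$ which starts at a vertex $v$ is contained in $A_v$ after finitely many
steps. Thus, for each edge $e$, the function $u_e$ is a splitting function near
every point of $F_{e^-}\cup F_{e^+}$. Its flow carries paths in $P^{-1}(e^-)$
issuing from $e^-$ to paths of the same length in $P^{-1}(e(s))$ issuing from
$e(s)$, for $0\leq s\leq\ell_e$. The same holds for the backward flow from $e^+$.
By Lemma~\ref{net}, every segment is a concatenation of edges of a subdivided net.
This gives the lifts and the maps $h_e$.

Apply this to $k$ orthogonal segments issuing from $x$. The corresponding
coordinates $u_1,\dots,u_k$ of $P$ are splitting functions near each point of
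$F_x$. Since $P$ is short, $|\nabla(u_a\pm u_b)|^2\leq2$ for $a\neq b$, so their
gradients are orthonormal. Now (R4) gives the product neighborhoods, and these
show that lifts are unique.
\end{proof}

In a product neighborhood, the lift of a segment keeps its $Z$-coordinate fixed.
Also, a shortest path between nearby points of a slice $\{x\}\times Z$ stays in
that slice. Since the maps $h_e$ preserve $\tau$, it follows that $Y$ is open,
that locally $\tau$ is a short function of the $Z$-coordinate alone, and that
\begin{equation}\label{locshort}
(P,\tau):Y\to S\times\R\quad\text{is locally short.}
\end{equation}

\begin{claim}\label{volume}
Let $Y_R=\{z\in Y\mid\tau(z)\leq R\}$. Then $Y_R\cap P^{-1}(K)$ is compact for
each compact $K\subset\Omega$, and $P_*(m|_{Y_R})$ is a finite constant multiple of
the volume of $\Omega$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{volume}]
The first statement follows by applying the Arzel\`a--Ascoli theorem to the paths
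which define $\tau$. For the second, note that $Y_R$ is bounded, so
$P_*(m|_{Y_R})$ is finite. By means of the maps $h_e$, a small translation of a
small ball in $\Omega$ lifts to a bijection between the corresponding parts of $Y$.
This bijection preserves $\tau$. It preserves $m$ because locally it is a
composition of translations in product neighborhoods. So $P_*(m|_{Y_R})$ is locally
translation invariant on the connected manifold $\Omega$.
\end{proof}

Let $d_Y$ be the length metric of $Y$. It is finite, and it agrees with $d$
locally.

\begin{claim}\label{dense}
The set $Y$ has full measure, and $d_Y=d$ on $Y$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{dense}]
Fix $z_0\in Y$ and $R>0$. Define $g=\max\{R-d_Y(z_0,\cdot),0\}$ on $Y$, and $g=0$
elsewhere. By~\eqref{locshort}, $g$ vanishes outside $Y_{R'}$, where
$R'=R+\tau(z_0)$.

Let $\chi_j$ be the function on $S$ which is $0$ where
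$d(\cdot,\Sigma)\leq j^{-2}$, is $1$ where $d(\cdot,\Sigma)\geq j^{-1}$, and is
affine in $\log d(\cdot,\Sigma)$ in between. (If $\Sigma$ is empty, take
$\chi_j=1$.) By (F2), $\int_\Omega(\lip\chi_j)^2=O(1/\log j)$. By
Claim~\ref{volume}, the function $g_j=(\chi_j\circ P)g$ has compact support in
$Y$. It is therefore Lipschitz on $X$, and
$$\lip g_j\leq\bigl(1+R\,(\lip\chi_j)\circ P\bigr)\,1_{Y_{R'}}.$$
By Claim~\ref{volume} again, the right side tends to $1_{Y_{R'}}$ in $L^2$. Since
$g_j\to g$ in $L^2$, we get $g\in W^{1,2}(X)$ and $|\nabla g|\leq1$.

By (R3), $g$ has a short representative. It equals $g$ everywhere on the open set
$Y$, where $g$ is continuous. As $g(z_0)=R$, the inequality $g\geq R-d(z_0,\cdot)$
holds almost everywhere on $X$ and everywhere on $Y$. So almost every point of
$B(z_0,R)$ lies in $Y$, and $d_Y(z_0,\cdot)\leq d(z_0,\cdot)$ on $Y\cap B(z_0,R)$.
Let $R\to\infty$.
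\end{proof}

Now let $z\in Y$ and $x\in\Omega$. By~\eqref{locshort} and Claim~\ref{dense},
$$d(z,x)^2\geq d(Pz,x)^2+\tau(z)^2.$$
For the reverse inequality, use (F1) to choose a broken geodesic $\gamma$ in
$\Omega$ from $Pz$ to $x$ whose length $L$ is close to $d(Pz,x)$. Choose a path
$\sigma$ in $F_{Pz}$ from $z$ to $Pz$ whose length $\ell$ is close to $\tau(z)$.
Parameterize both on $[0,1]$ with constant speed. The path
$s\mapsto h_{\gamma|[0,s]}(\sigma(s))$ joins $z$ to $x$, and the product
neighborhoods show that its length is $\sqrt{L^2+\ell^2}$. So equality holds above.
Taking the infimum over $x$ gives $\tau(z)=d(z,S)$. Since $Y$ and $\Omega$ are dense
in $X$ and $S$, this proves~\eqref{pyth}.

Finally, the lift of $\gamma$ from $z$ ends in $P^{-1}(x)$, at distance at most $L$
from $z$. By density and properness, for all $z\in X$ and $x\in S$ there is a point
$z'\in P^{-1}(x)$ with $d(z,z')=d(Pz,x)$. So $P$ is a submetry.
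\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $k=\dim S\geq1$. With its Hausdorff measure, an $n$-dimensional
Alexandrov space of nonnegative curvature is an $\RCD(0,n)$ space; see~\cite{Pe2},
\cite{ZZ} and~\cite{AGS}. Let $\Sigma$ be the set of points of $S$ with no flat
neighborhood. Since $S$ is a polyhedral Alexandrov space without boundary, each
$(k-1)$-simplex lies in exactly two $k$-simplices. So $\Sigma$ is contained in the
$(k-2)$-skeleton, which gives (F2). Its complement is the set of points with
Euclidean tangent cone. This set is convex~\cite{Pe1}, which gives (F1).
Theorem~\ref{ricci} now yields part (a) of the conjecture.

Part (b) follows from~\eqref{pyth}. Suppose the curvature is $\geq\kappa>0$ on an
open set. As $\dim S<\dim X$, this set contains a point $z\notin S$. Let $\sigma$ be
a unit speed shortest path from $z$ to $Pz$, and choose $x\in S$ with $x\neq Pz$.
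Put $t=d(z,S)$ and $a=d(Pz,x)$. By~\eqref{pyth}, $P$ is the nearest point
projection. So $P\sigma(s)=Pz$, and
$$d(\sigma(s),x)^2=a^2+(t-s)^2.$$
By the first variation formula, some shortest path from $z$ to $x$ makes an angle
$\alpha$ with $\sigma$, where $\cos\alpha=t/\sqrt{a^2+t^2}$. This is the Euclidean
comparison angle at $z$ of the triangle $z,Pz,x$. By monotonicity, every smaller
triangle cut from this hinge also has Euclidean comparison angle
$\alpha\in(0,\pi/2)$. Its comparison angle in curvature $\kappa$ is then strictly
larger than $\alpha$. For small triangles this contradicts the curvature bound
near $z$.
\end{proof}

\section{Rigidity for typical souls}\label{typical}

Here we combine Theorem~\ref{ricci} with a Baire category argument of a kind which
is standard in convex geometry~\cite{G}. Fix $k\geq2$. The convex bodies in
$\R^{k+1}$, with the Hausdorff metric, form a Baire space. We give the boundary of
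each body its intrinsic metric, which depends continuously on the body in the
Gromov--Hausdorff sense.

Say that a compact space $S$ is \emph{rigid} if every short retraction of an
$\RCD(0,N)$ space $X$ onto an isometric copy of $S$ is the projection of a metric
product $X=S\times F$. Such a retraction is a submetry and satisfies~\eqref{pyth}.
So, by the last proof, Conjecture~\ref{conj} holds whenever the soul is rigid.

Polyhedral spaces need not be rigid. For example, $T^2/\pm1$ is a short retract of
$(T^2\times\R^2)/\pm1$. In this example the cone angles equal $\pi$.

\begin{prop}\label{blunt}
The boundary $S$ of a convex polytope in $\R^{k+1}$ is rigid if the total angle
around each of its $(k-2)$-faces is greater than $\pi$.
\end{prop}

\begin{proof}
We use the notation of the previous section, with $\Sigma$ the $(k-2)$-skeleton.
Let $F$ be one of the sets $F_x$, with its length metric. By Claim~\ref{product},
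$Y\to\Omega$ is a flat bundle whose holonomy acts on $F$ by isometries, and
$(Y,d_Y)$ is the quotient $(\tilde\Omega\times F)/\pi_1(\Omega)$. By
Claim~\ref{dense}, $X$ is the completion of $(Y,d_Y)$. So it suffices to show that
the holonomy is trivial. Since $S$ is a simply connected manifold, $\pi_1(\Omega)$ is
normally generated by small loops around the $(k-2)$-faces.

Consider such a face, with total angle $\theta>\pi$ and holonomy $h$. Near an
interior point of the face, $Y$ has coordinates $(y,r,\varphi,\zeta)$. Here
$y\in\R^{k-2}$, the pair $(r,\varphi)$ gives polar coordinates on the universal cover
of a punctured cone, $\zeta\in F$, and
$$(y,r,\varphi,\zeta)\sim(y,r,\varphi+\theta,h\zeta).$$
Suppose $h\zeta\neq\zeta$. Choose a small $r$ with $2r<d_F(\zeta,h\zeta)$, and put
$z_\varphi=(0,r,\varphi,\zeta)$. For $\pi\leq\varphi<\theta$, the representatives of
$z_\varphi$ are the points $(0,r,\varphi+j\theta,h^j\zeta)$. The one with $j=-1$ is
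farther than $2r$ from $z_0$, because of its last coordinate. All the others have
$|\varphi+j\theta|\geq\pi$, and so are at distance at least $2r$ from $z_0$. Hence
$d(z_0,z_\varphi)\geq2r$.

The radial paths from the points $z_\varphi$ toward $r=0$ all converge to the same
point of $X$. So the radial path from $z_0$ to this point continues as a shortest
path to every $z_\varphi$ with $\pi\leq\varphi<\theta$. But shortest paths in an
$\RCD(0,N)$ space do not branch~\cite{D}. Therefore $h$ is the identity.
\end{proof}

\begin{theorem}\label{generic}
For a dense $G_\delta$ set of convex bodies $K\subset\R^{k+1}$, the boundary
$\partial K$ is rigid. In particular, every open Alexandrov space of nonnegative
curvature with soul $\partial K$ is a metric product $\partial K\times F$, and
satisfies Conjecture~\ref{conj}.
\end{theorem}

\begin{proof}
For a short retraction $P:X\to S$, put
$$D(z,z')=\sqrt{d(z,z')^2-d(Pz,Pz')^2}.$$
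Then $P$ is the projection of a metric product if and only if $D$ satisfies the
triangle inequality and, for all $z\in X$ and $x\in S$, there is a point
$w\in P^{-1}(x)$ with $D(z,w)=0$. Indeed, one takes for $F$ the metric space defined
by the pseudometric $D$.

Call $K$ \emph{$j$-good} if the following holds for every short retraction of an
$\RCD(0,j)$ space onto a copy $S$ of $\partial K$. For all $x\in S$ and all
$z,z',z''$ within distance $j$ of $S$,
$$D(z,z'')<D(z,z')+D(z',z'')+1/j,$$
and there is a point $w$ with $d(Pw,x)<1/j$ and $D(z,w)<1/j$.

We claim that a polytope $K$ as in Proposition~\ref{blunt} has a neighborhood of
$j$-good bodies. If not, there are bodies $K_i\to K$, retractions $P_i:X_i\to S_i$,
and points which violate one of the two conditions. Choose base points in $S_i$ and
normalize the measures. By compactness of the class of pointed normalized
$\RCD(0,j)$ spaces~\cite{GMS}, \cite{EKS} and the Arzel\`a--Ascoli theorem, a
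subsequence converges to a short retraction of an $\RCD(0,j)$ space onto a copy of
$\partial K$. We may assume that the chosen points converge as well. The limit
retraction is the projection of a product, so both conditions hold at those points
for large $i$. This contradiction proves the claim.

Such polytopes are dense. Indeed, smooth convex bodies are dense, and the spherical
normal cones of a polytope close to a smooth body have small diameter. The angle
defect at a $(k-2)$-face is the area of its spherical normal cone, and so is less
than $\pi$.

Thus for each $j$ the interior of the set of $j$-good bodies is open and dense. Let
$K$ lie in all of these interiors, and let $P$ be a short retraction of an
$\RCD(0,N)$ space onto $\partial K$. This space is $\RCD(0,j)$ for all $j\geq N$.
Letting $j\to\infty$ and using properness, we find that $P$ is the projection of a
product.
\end{proof}

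Some restriction on $S$ is unavoidable in these arguments, since the conclusion of
Theorem~\ref{ricci} fails for the round sphere. Let $g$ be the round metric on $S^2$.
Let $f$ be a nonconstant function on $S^2$ which is $C^2$-close to $1$ and has
minimum $f(p)=1$. The warped product metric $g+f^2g$ on $S^2\times S^2$ has positive
Ricci curvature. The projection onto $\{p\}\times S^2$ is a short retraction, but it
is not a submetry. So a proof of the full conjecture must use the sectional
curvature bound, and the following case is a natural next step.

\begin{question}
Does Conjecture~\ref{conj} hold whenever the soul is a round sphere?
\end{question}

\end{document}
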